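\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usetikzlibrary{decorations.pathreplacing}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\SkYT}{\mathit{SkYT}}
\newcommand{\cell}[3]{\draw (#1,#2) rectangle +(1,1);
  \node at (#1+0.5,#2+0.5) {\small $#3$};}
\newcommand{\core}{\cell{0}{2}{2}\cell{1}{2}{5}\cell{0}{1}{3}%
  \cell{1}{1}{7}\cell{0}{0}{8}}

\begin{document}

\title[The tableau formula for $\rho$-removed uniform matroids]
{A short proof of the tableau formula for Kazhdan--Lusztig polynomials
of $\rho$-removed uniform matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Nasr and Radcliffe showed that the Kazhdan--Lusztig coefficients of a
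uniform matroid with $\rho$ disjoint bases removed count certain skew Young
tableaux. We give a short, self-contained proof. Its main step is one
bijection, which erases the largest entry and exposes a symmetry between two
sets. No formula for the number of tableaux is needed, and no earlier
computation for uniform matroids is used.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a matroid with rank function $\rk$, and let $\mu$ be the M\"obius
function of its lattice of flats. Its characteristic polynomial is
$\chi_M(t)=\sum_F\mu(\hat 0,F)\,t^{\rk M-\rk F}$. For a flat $F$, write $M^F$
for the localization and $M_F$ for the contraction at $F$. Elias, Proudfoot and
Wakefield \cite{EPW} defined the Kazhdan--Lusztig polynomial $P_M(t)$ by three
requirements:
\begin{enumerate}
\item[(P1)] $P_M(t)=1$ when $\rk M=0$;
\item[(P2)] $\deg P_M(t)<\frac12\rk M$ when $\rk M>0$;
\item[(P3)] $t^{\rk M}P_M(t^{-1})=\sum_F\chi_{M^F}(t)P_{M_F}(t)$, where $F$
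runs over all flats.
\end{enumerate}

The coefficients of $P_M(t)$ are always non-negative \cite{BHMPW}, although
they need not be unimodal \cite{CL}. They are known to count explicit objects
only for special families. One such interpretation is due to Lee, Nasr and
Radcliffe \cite{LNR}, and the purpose of this paper is to give a simple proof
of it.

Let $m\ge1$, $d\ge2$ and $\rho\ge0$ satisfy $\rho d\le m+d$. We write $U_{m,d}$
for the uniform matroid of rank $d$ on $[m+d]=\{1,\dots,m+d\}$, and
$U_{m,d}(\rho)$ for the matroid that remains when $\rho$ pairwise disjoint
bases are discarded.\footnote{In rank at most $1$, conditions (P1)--(P3) give
$P_M(t)=1$, and the formula of Theorem~\ref{thm:main} is just the convention of
\cite{LNR} that the count for $i=0$ is $1$. So nothing is lost by taking
$d\ge2$.}

\begin{theorem}[Lee--Nasr--Radcliffe]\label{thm:main}
The coefficient of $t^i$ in $P_{U_{m,d}(\rho)}(t)$ equals
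$\#\SkYT_\rho(m+1,i,d-2i+1)$. Here $\SkYT_\rho(m+1,i,d-2i+1)$ consists of the
standard Young tableaux of the skew shape
\begin{center}
\begin{tikzpicture}[scale=0.28,line width=0.7pt]
\draw (0,0) grid (1,5);
\draw (1,3) grid (5,5);
\draw (5,3) grid (6,8);
\draw[decoration={brace,raise=4pt},decorate]
  (0,0) -- node[left=7pt] {$m+1$} (0,5);
\draw[decoration={brace,mirror,raise=3pt},decorate]
  (1.15,3) -- node[below=6pt] {$i$} (6,3);
\draw[decoration={brace,mirror,raise=4pt},decorate]
  (6,3) -- node[right=7pt] {$d-2i+1$} (6,8);
\end{tikzpicture}
\end{center}
that have at least one of the following properties:
\begin{enumerate}
\item[(a)] the right-most column begins with $1$;
\item[(b)] the right-most column ends with an entry larger than $d+\rho$;
\item[(c)] the left-most column has a third entry, and that entry is at most $d$.
\end{enumerate}
\end{theorem}

For $\rho=0$ property (b) always holds, so the coefficients of $P_{U_{m,d}}(t)$
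count all standard tableaux of this shape.

The proof in \cite{LNR} verifies (P3) by means of inclusion--exclusion, the
hook length formula, and two alternating binomial sums that are evaluated by
integration. The underlying formula was extended to sparse paving matroids in
\cite{LNR2}. The shortest earlier route that we know has two stages. First,
Ferroni and Vecchi \cite{FV} reduce sparse paving matroids to uniform ones by
relaxing circuit-hyperplanes (see \cite{FNV} for paving matroids). Then the
uniform case has to be proved. This is done in \cite{LNR} by matching the
tableau count with an explicit formula from \cite{GLXYZ}. Gao, Xie and Yang
\cite{GXY} do it instead with inverse Kazhdan--Lusztig polynomials and the
Pieri and Littlewood--Richardson rules.

We replace these computations by the bijection in Lemma~\ref{lem:sym}, which is
the new part of this paper. The framework around it comes from earlier work.
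The palindromic $Z$-polynomial is due to Proudfoot, Xu and Young \cite{PXY},
and Braden and Vysogorets \cite{BV} use it to characterize $P_M(t)$. The
bijection is modelled on the deletion formula of \cite{BV}; see
Remark~\ref{rem:deletion}. Sorting tableaux by the position of their largest
entry is a standard device, and it is applied to related shapes in
\cite[Section~6]{FNV}. The correction terms $v_d$ and $y_d$ below are those of
\cite[Section~3]{FV}, and the count in Lemma~\ref{lem:restricted} adapts one in
\cite{LNR}. We prove everything that we use, starting from (P1)--(P3).

Section~\ref{sec:tableaux} sets up the tableaux and accounts for properties
(a)--(c). Section~\ref{sec:symmetry} contains the bijection.
Section~\ref{sec:matroids} deduces Theorem~\ref{thm:main} by an induction that
works for every sparse paving matroid.

\section{Skew Young Tableaux}\label{sec:tableaux}

Let $a,b\ge2$ and $i\ge0$. Take a rectangle with two rows and $i+1$ columns.
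Attach $a-2$ cells below its left-most column, and call them the \emph{tail}.
Attach $b-2$ cells above its right-most column, and call them the \emph{mast}.
A \emph{legal filling} of this diagram by a set $X$ of $a+b+2i-2$ integers uses
each element of $X$ once, and increases to the right along rows and down along
columns. The number of legal fillings does not depend on $X$. Let
$\SkYT(a,i,b)$ be the set of legal fillings by $[a+b+2i-2]$.

For $i=0$ the diagram is a single column, so it has exactly one filling. For
$i\ge1$ and $b<2$ we let $\SkYT(a,i,b)$ be empty. Both statements agree with
the conventions of \cite{LNR}. Define
\[
u_{m,d}(t)=\sum_{0\le i<d/2}\#\SkYT(m+1,i,d-2i+1)\,t^i\quad(m,d\ge1),
\qquad
v_d(t)=u_{1,d}(t)-u_{1,d-1}(t)\quad(d\ge2).
\]
These polynomials have degree less than $d/2$. Also $u_{m,d}(0)=1$ and
$u_{m,1}(t)=1$.

\begin{lemma}\label{lem:restricted}
If $m\ge1$, $d\ge2$ and $0\le\rho\le m$, then
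\[
\sum_{i\ge0}\#\SkYT_\rho(m+1,i,d-2i+1)\,t^i=u_{m,d}(t)-\rho\,v_d(t).
\]
\end{lemma}

\begin{proof}
The only filling with $i=0$ has property (a), so both constant terms are $1$.
Neither side has a term of degree $i\ge d/2$. So let $1\le i<d/2$, and put
$b=d-2i+1$.

Let $\mathcal S$ be the set of members of $\SkYT(2,i,b)$ that lack property
(a). Erasing the entry $1$ and lowering the other entries by one matches the
remaining members with $\SkYT(2,i,b-1)$; for $b=2$ there are none on either
side. Hence $\#\mathcal S=[t^i]v_d(t)$.

Suppose that $\alpha\in\SkYT(m+1,i,b)$ lacks all three properties. As (c)
fails, every entry of the tail exceeds $d$. The $d+1$ cells outside the tail
therefore hold $1,\dots,d$ and one more entry $x$. Being the largest of these,
$x$ ends the right-most column. As (b) fails, $d<x\le d+\rho$. As (a) fails,
erasing the tail and replacing $x$ by $d+1$ gives a member of $\mathcal S$.

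Conversely, take a member of $\mathcal S$ and any $x$ with $d<x\le d+\rho$.
Replace $d+1$ by $x$, and write the other $m-1$ elements of
$\{d+1,\dots,d+m\}$ in the tail in increasing order. The result is legal,
because $i\ge1$ and so the cell above the tail holds an entry at most $d$. It
lacks (a), (b) and (c). Thus exactly $\rho\,\#\mathcal S$ fillings are
excluded.
\end{proof}

\section{A Symmetry}\label{sec:symmetry}

Call a polynomial $f$ \emph{$d$-palindromic} if $t^df(t^{-1})=f(t)$. For
$m,d\ge1$, set
\begin{equation}\label{eq:z}
z_{m,d}(t)=t^d+\sum_{k=0}^{d-1}\binom{m+d}{k}t^k\,u_{m,d-k}(t).
\end{equation}

\begin{lemma}\label{lem:sym}
The polynomial $z_{m,d}(t)$ is $d$-palindromic.
\end{lemma}

\begin{proof}
Every term of the sum in \eqref{eq:z} has degree less than $d$, so the
coefficients of $t^0$ and $t^d$ are both $1$. For $j,l\ge1$, let $N_m(j,l)$ be
the coefficient of $t^j$ in $z_{m,j+l}(t)$, and put $N_0(j,l)=\binom{j+l}{j}$.
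We prove that $N_m(j,l)=N_m(l,j)$ by induction on $m$. This is clear for $m=0$.

Let $m\ge1$ and $n=m+j+l$. Taking $k=j-i$ in \eqref{eq:z} gives
\[
N_m(j,l)=\sum_{i=0}^{\min(j,\,l-1)}\binom{n}{j-i}\,\#\SkYT(m+1,i,l-i+1).
\]
So $N_m(j,l)$ counts the \emph{pairs} $(A,\alpha)$ such that, for some $i\ge0$,
the set $A\subseteq[n]$ has $j-i$ elements, and $\alpha$ is a legal filling by
$[n]\setminus A$ of the diagram with $i+1$ columns, a tail of length $m-1$ and
a mast of length $l-i-1$. A cell containing $n$ has no cell below it or to its
right. Hence each pair is of exactly one of three types:
\begin{enumerate}
\item[(I)] $n$ ends the left-most column of $\alpha$;
\item[(II)] $n\in A$;
\item[(III)] $i\ge1$, and $n$ ends the right-most column of $\alpha$.
\end{enumerate}

There are $N_{m-1}(j,l)$ pairs of type (I). For $m\ge2$, this follows by
erasing $n$ from the tail. For $m=1$ there is no tail, so type (I) forces
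$i=0$, and the pair is determined by an arbitrary $j$-subset $A$ of
$[n-1]=[j+l]$.

To count the other pairs, let $\mathcal T(j,l)$ be the set of \emph{triples}
$(B,C,\beta)$ such that, for some $w\ge1$,
\begin{itemize}
\item $B$ and $C$ are disjoint subsets of $[n-1]$ with $|B|=j-w$ and $|C|=l-w$;
\item $\beta$ is a legal filling by $[n-1]\setminus(B\cup C)$ of the diagram
with $w$ columns, a tail of length $m-1$ and no mast.
\end{itemize}
Given a triple, let $x$ be the top right entry of $\beta$, and build a pair as
follows (see Figure~\ref{fig:bijection}).
\begin{itemize}
\item If no element of $C$ exceeds $x$, write $C$ in increasing order as a mast
above $x$, and take $A=B\cup\{n\}$. This is a pair of type (II) with $i=w-1$.
\item If $\max C>x$, write $C\cup\{n\}$ in increasing order as a new right-most
column, with $\max C$ next to $x$ and $n$ in the second row of the rectangle.
Take $A=B$. This is a pair of type (III) with $i=w$.
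\end{itemize}
In both cases the filling is legal, $|A|=j-i$, and the mast has length $l-i-1$.

To invert the construction, erase $n$ and let $B$ be what is left of $A$. For a
pair of type (II), detach the mast and call its set of entries $C$. For a pair
of type (III), detach the rest of the right-most column and call its set of
entries $C$. Let $\beta$ be the remaining filling. Legality of $\alpha$ puts
the resulting triple in the first case for type (II), and in the second case
for type (III). So we have a bijection, and
\begin{equation}\label{eq:rec}
N_m(j,l)=N_{m-1}(j,l)+\#\mathcal T(j,l).
\end{equation}
Exchanging $B$ and $C$ shows that $\#\mathcal T(j,l)=\#\mathcal T(l,j)$, which
completes the induction.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.45,line width=0.7pt]
\begin{scope}
  \core
  \node at (1,-0.9) {\small $B=\{6\}$};
  \node at (1,-1.9) {\small $C=\{1,4\}$};
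  \draw[|->] (3,2) -- (5,2);
\end{scope}
\begin{scope}[shift={(6,0)}]
  \core \cell{1}{3}{4} \cell{1}{4}{1}
  \node at (1,-0.9) {\small $A=\{6,9\}$};
  \node at (1,-1.9) {\small type (II)};
\end{scope}
\begin{scope}[shift={(15,0)}]
  \core
  \node at (1,-0.9) {\small $B=\{4\}$};
  \node at (1,-1.9) {\small $C=\{1,6\}$};
  \draw[|->] (3,2) -- (5,2);
\end{scope}
\begin{scope}[shift={(21,0)}]
  \core \cell{2}{1}{9} \cell{2}{2}{6} \cell{2}{3}{1}
  \node at (1.5,-0.9) {\small $A=\{4\}$};
  \node at (1.5,-1.9) {\small type (III)};
\end{scope}
\end{tikzpicture}
\caption{The two cases of the bijection for $m=2$, $j=3$, $l=4$ and $w=2$.
Here $n=9$ and $x=5$.}\label{fig:bijection}
\end{figure}

\begin{rem}\label{rem:deletion}
With $z_{0,d}(t)=(1+t)^d$, equation \eqref{eq:rec} can be written as
\[
z_{m,d}(t)=z_{m-1,d}(t)+\sum_{1\le w\le d/2}\binom{m+d-1}{d-2w}\,
\#\SkYT(m+1,w-1,2)\,t^w(1+t)^{d-2w}.
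\]
Once Theorem~\ref{thm:main} is known, this is the deletion formula
\cite[Theorem~2.8]{BV} for the $Z$-polynomial of $U_{m,d}$. Braden and
Vysogorets used their theorem to recompute $P_{U_{1,d}}(t)$, and suggested that
it might also handle larger $m$ \cite[Example~2.9]{BV}. Our proof does not use
their theorem.
\end{rem}

\section{The Polynomials of $\rho$-Removed Uniform Matroids}\label{sec:matroids}

Disjointness of the removed bases enters the induction only through the
following weaker property.

\begin{definition}
Let $M$ be a matroid of rank $d\ge2$. A \emph{non-basis} of $M$ is a
$d$-element subset of the ground set that is not a basis. The matroid is
\emph{sparse paving} if any two non-bases share at most $d-2$ elements.
\end{definition}

In particular, $U_{m,d}(\rho)$ is sparse paving and has $\rho$ non-bases. In
view of Lemma~\ref{lem:restricted}, our task is to prove the following form of
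the formula in \cite{LNR2,FV}.

\begin{theorem}\label{thm:sparse}
Let $m\ge1$ and $d\ge2$. If $M$ is a sparse paving matroid of rank $d$ on $m+d$
elements with $\rho$ non-bases, then
\[
P_M(t)=u_{m,d}(t)-\rho\,v_d(t).
\]
\end{theorem}

\subsection{Flats and Contractions}

\begin{prop}\label{prop:flats}
Let $M$ be as in Theorem~\ref{thm:sparse}, and let $0\le k\le d-2$.
\begin{enumerate}
\item[(i)] The flats of rank $k$ are the subsets of size $k$.
\item[(ii)] There are $\binom{m+d}{d-1}-\rho(d-1)$ flats of rank $d-1$.
\item[(iii)] If $|F|=k$, then $M_F$ is sparse paving of rank $d-k$ on $m+d-k$
elements. Its number $\rho_F$ of non-bases satisfies
$\sum_{|F|=k}\rho_F=\rho\binom dk$.
\end{enumerate}
\end{prop}

\begin{proof}
A set $S$ of size $d-1$ lies in $m+1\ge2$ sets of size $d$, and at most one of
these is a non-basis. So every such $S$ is independent, which gives (i). The
closure of $S$ is the non-basis containing $S$ if there is one, and is $S$
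itself otherwise. The first alternative occurs for $\rho d$ sets $S$, so there
are $\rho+\binom{m+d}{d-1}-\rho d$ flats of rank $d-1$. This is (ii).

The non-bases of $M_F$ are the sets $D\setminus F$, where $D$ is a non-basis of
$M$ containing $F$. Two of them share at most $d-k-2$ elements, and each $D$
contains $\binom dk$ sets $F$. This proves (iii).
\end{proof}

\subsection{Two Identities}

The \emph{$Z$-polynomial} of a matroid $M$ is
$Z_M(t)=\sum_Ft^{\rk F}P_{M_F}(t)$, where $F$ runs over all flats.

\begin{lemma}[\cite{PXY}]\label{lem:Z}
If $M$ has rank $d$, then $Z_M(t)$ is $d$-palindromic.
\end{lemma}

\begin{proof}
Apply (P3) to each $M_F$ and expand the characteristic polynomials. This gives
\[
t^dZ_M(t^{-1})=\sum_Ft^{d-\rk F}P_{M_F}(t^{-1})
=\sum_{F\le H\le G}\mu(F,H)\,t^{\rk G-\rk H}P_{M_G}(t),
\]
where $F$, $H$ and $G$ are flats. The sum $\sum_{F\le H}\mu(F,H)$ is $1$ for
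$H=\hat0$ and is $0$ otherwise. What remains is $Z_M(t)$.
\end{proof}

\begin{lemma}\label{lem:y}
For $d\ge2$, the polynomial
\[
y_d(t)=(d-1)t^{d-1}+\sum_{k=0}^{d-2}\binom dk t^k\,v_{d-k}(t)
\]
equals $z_{1,d}(t)-(1+t)z_{1,d-1}(t)$. In particular, it is $d$-palindromic.
\end{lemma}

\begin{proof}
By \eqref{eq:z} and Pascal's rule $\binom{d+1}{k}-\binom{d}{k-1}=\binom dk$,
\begin{align*}
z_{1,d}(t)-t\,z_{1,d-1}(t)&=d\,t^{d-1}+\sum_{k=0}^{d-2}\binom dk t^k\,u_{1,d-k}(t),\\
z_{1,d-1}(t)&=t^{d-1}+\sum_{k=0}^{d-2}\binom dk t^k\,u_{1,d-k-1}(t).
\end{align*}
The difference of the two lines is $y_d(t)$. Both $z_{1,d}(t)$ and
$(1+t)z_{1,d-1}(t)$ are $d$-palindromic by Lemma~\ref{lem:sym}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sparse}}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We use induction on $d$. Put $\Delta(t)=P_M(t)-u_{m,d}(t)+\rho\,v_d(t)$, and
note that $\deg\Delta<d/2$.

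If $F$ is a flat of rank $k$ with $1\le k\le d-2$, then
$P_{M_F}(t)=u_{m,d-k}(t)-\rho_F\,v_{d-k}(t)$ by Proposition~\ref{prop:flats}
and the induction hypothesis. For $d=2$ there are no such flats, so no separate
base case is needed. If $F$ has rank $d-1$ or $d$, then $P_{M_F}(t)=1$. Summing
over all flats with Proposition~\ref{prop:flats}, we obtain
\begin{align*}
Z_M(t)&=\Delta(t)+\sum_{k=0}^{d-2}t^k
\left(\binom{m+d}{k}u_{m,d-k}(t)-\rho\binom dk v_{d-k}(t)\right)
+\left(\binom{m+d}{d-1}-\rho(d-1)\right)t^{d-1}+t^d\\
&=\Delta(t)+z_{m,d}(t)-\rho\,y_d(t).
\end{align*}
By Lemmas~\ref{lem:sym}, \ref{lem:Z} and~\ref{lem:y}, it follows that $\Delta$
is $d$-palindromic. Since $\deg\Delta<d/2$, this forces $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\rho\le m$. This is clear for $\rho\le1$, and for $\rho\ge2$ it
follows from $m\ge d(\rho-1)\ge2(\rho-1)\ge\rho$. Now apply
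Theorem~\ref{thm:sparse} to $U_{m,d}(\rho)$, and read off the coefficients
with Lemma~\ref{lem:restricted}.
\end{proof}

\end{document}
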